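\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\M}{\mathbb{M}}
\newcommand{\NIP}{\operatorname{NIP}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\fsg}{\operatorname{fsg}}

\begin{document}

\title{Externally definable subgroups in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in an $\NIP$ theory, the definable subsets of an externally definable subgroup of a definable group have a cofinal family given by a single formula. This answers a question of Chernikov, which was open already for abelian groups. No amenability assumption is needed. We deduce that every externally definable subgroup is the trace of a type-definable subgroup, and we characterize the $\NIP$ groups all of whose externally definable subgroups are definable.
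\end{abstract}

\maketitle

\section{Introduction}

This paper concerns those subgroups of a definable group which can be cut out of a model using parameters from outside it. Familiar examples are the convex subgroups of an ordered group and the convex valuation rings of a real closed field. In an $\NIP$ theory, centralizers of arbitrary sets and stabilizers of $\phi$-types are also of this kind. Such a subgroup need not be definable, and may contain no nontrivial definable subgroup. We prove that it is nevertheless governed by one definable family of subsets, much as a convex subgroup is governed by the intervals which it contains.

We begin with some background. A theory is $\NIP$ if the instances of each formula form a family of finite Vapnik--Chervonenkis dimension. Stable theories, $o$-minimal theories, and the theories of $p$-adic and of algebraically closed valued fields are all $\NIP$; see \cite{Guide}. If $M\prec N$ and $Y\subseteq N^k$, then $Y\cap M^k$ is the \emph{trace} of $Y$ on $M$. Traces of definable sets are called \emph{externally definable}, and $M^{\ext}$ is the expansion of $M$ by a predicate for each of them. The theory of these sets starts from a theorem of Shelah.

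\begin{fact}[\cite{Shelah}]\label{fac: Shelah}
If $M$ is a model of an $\NIP$ theory, then $\Th(M^{\ext})$ is $\NIP$ and has quantifier elimination. Thus the sets definable in $M^{\ext}$ are exactly the externally definable sets of $M$.
\end{fact}

The \emph{honest definitions} of Chernikov and Simon \cite{ExtDefI} give an approximation from inside. For every externally definable $X$ there is a formula $\theta(x,z)$ such that each finite subset of $X$ lies in some instance $\theta(M,m)\subseteq X$ with $m\in M$. This says nothing about infinite definable subsets of $X$. In particular, when $X$ is a group, the product of two such instances has no evident reason to lie in a third, and repeated products are defined by longer and longer formulas.

Several classes of subgroups have been treated before. Shelah \cite{Shelah} and de Aldama \cite{deAldama} used external parameters to find definable envelopes of abelian and nilpotent subgroups, and of solvable subgroups under a normality assumption. Milliet \cite{Milliet} continued this work in terms of externally definable subgroups. Chernikov, Pillay and Simon \cite{CPS} proved that externally definable subgroups of finite index are definable, and that $G^{00}$ and $G^{\infty}$ are the same in $M^{\ext}$ as in $M$. The closest work to ours is that of Chernikov \cite{Chernikov}. Using translation invariant measures, he showed that externally definable $\fsg$ groups are definably isomorphic to interpretable ones. He also gave a description of those externally definable subgroups which are definably amenable, and raised the following question. A family of subsets of a group is \emph{product-directed} if the product of any two members is contained in a member.

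\begin{question}[{\cite[Question 3.43]{Chernikov}}]\label{que: main}
Let $H$ be an externally definable subgroup of a definable group in an $\NIP$ structure. Is $H$ the union of a definable product-directed family of its subsets? Is this so at least when $H$ is definably amenable, or abelian?
\end{question}

We take a definable family here to consist of instances of one formula with parameters in $M$. Its index set cannot be required to be definable in $M$, since then $H$ would be definable. In our results it is definable in $M^{\ext}$.

\medskip
\noindent
The contents of the paper are as follows. In all the statements $T$ is $\NIP$, $M\models T$, and $G$ is a group definable over $M$.

Section \ref{sec: honest} recalls two tools: every type over $M$ has a global invariant heir, and every $M$-invariant type decides every externally definable set. Their combination is the idea of \cite{CPS} on which we build. There it is used to carry a translation invariant measure from $M$ to $M^{\ext}$. In Section \ref{sec: products} we show that it also gives information when there is no such measure. Roughly, a definable set which contains the invariant types of a group covers that group in four steps (Proposition \ref{prop: four steps}). The proof obtains the independence property from subproducts of a Morley sequence. The subproduct argument goes back to Baldwin and Saxl \cite{BaldwinSaxl}, and our form of it is modelled on Gismatullin's proof that $G^{\infty}$ exists (\cite{Gismatullin}; see also \cite[Section 4.4]{CPS}). Morley sequences which are non-forking in both directions come from \cite{CheKap}, and have been applied to groups by Stonestrom \cite{Stonestrom}.

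Section \ref{sec: cofinal} contains the main theorem. It answers Question \ref{que: main} positively, for all subgroups and in a stronger form.

\begin{thm*}[\ref{thm: main}]
Let $H\leq G(M)$ be externally definable. There is a formula $\chi(x,z)$ such that for every $M$-definable set $D$ with $D(M)\subseteq H$ there is $m\in M$ with
\[
D(M)\subseteq\chi(M,m)\subseteq H.
\]
In particular, the instances of $\chi$ contained in $H$ form a product-directed family with union $H$.
\end{thm*}

Note that $\chi$ is independent of the formula defining $D$. It follows that there is only one obstruction to the definability of externally definable subgroups.

\begin{cor*}[\ref{cor: chains}]
The group $G$ has, over some model, an externally definable subgroup which is not definable if and only if some formula has symmetric instances $A_0,A_1,\ldots\subseteq G$ with $A_k\cdot A_k\subsetneq A_{k+1}$ for all $k$.
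\end{cor*}

In Section \ref{sec: envelopes} we pass from definable subsets to type-definable subgroups.

\begin{thm*}[\ref{thm: envelopes}]
Every externally definable subgroup $H\leq G(M)$ is the trace of a type-definable subgroup $\widehat{H}$, which embeds in an elementary extension of $H$. The groups $\widehat{H}$ can be chosen compatibly with all $M$-definable functions.
\end{thm*}

So the same holds for externally definable normal subgroups, subrings, ideals and subfields. We also treat subgroups which are only type-definable in $\Th(M^{\ext})$ (Theorem \ref{thm: type-definable}). For definably amenable $H$ these results should be compared with the description in \cite{Chernikov}; here $H$ is arbitrary.

Section \ref{sec: examples} shows that the results are sharp in two respects. The main theorem fails for externally definable sets which are not groups. And an externally definable metabelian subgroup need not lie in any definable metabelian subgroup, even in a monster model. Groups whose multiplication is itself only externally definable are not covered by our methods.

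\subsection*{Notation}

Throughout, $T$ is a complete $\NIP$ theory in a language $L$, $M\models T$, and $G$ is an $M$-definable group. Imaginary sorts are allowed. Let $L'$ be the language of $M^{\ext}$, let $T'=\Th(M^{\ext})$, and let $\M'\succ M^{\ext}$ be a monster model of $T'$. Its reduct $\M$ to $L$ serves as a monster model of $T$. If $X$ is externally definable in $M$, then $X'$ is the set defined in $\M'$ by the predicate for $X$.

Unless $L'$ or $T'$ is mentioned, formulas, types and definable sets are those of $T$. We identify a definable set $D$ with $D(\M)$, and write $\theta_e$ for $\theta(\M,e)$. For a subset $A$ of a group, $A^n$ is the set of products of $n$ elements of $A$, and $A$ is \emph{symmetric} if $1\in A=A^{-1}$. An $L(M)$-formula $\theta(x,z)$ is \emph{symmetric} if every $\theta_e$ is a symmetric subset of $G$.

\section{Invariant types and honest definitions}\label{sec: honest}

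\subsection{Invariant heirs}

A global type $q$ is \emph{$M$-invariant} if, for each $L(M)$-formula $\psi(x,y)$, whether $\psi(x,b)\in q$ depends only on $\tp(b/M)$. A type which is finitely satisfiable in $M$ has a global extension which is finitely satisfiable in $M$, and hence $M$-invariant. Tensor products of $M$-invariant types are $M$-invariant, and so are their images under $M$-definable functions.

A global type $q$ is an \emph{heir} over $M$ if $\tp(b/Ma)$ is finitely satisfiable in $M$ whenever $a\models q|_{Mb}$.

\begin{fact}[\cite{CheKap}; see {\cite[Section 2.1]{CPS}}]\label{fac: heirs}
Every complete type over $M$ has a global extension which is $M$-invariant and is an heir over $M$.
\end{fact}

\subsection{Honest definitions which contain the invariant types}

The usual statement of honest definitions refers only to points of $M$, or to types finitely satisfiable in $M$. We need the version for all invariant types, which underlies the retraction of \cite[Section 3.2]{CPS}. The argument is that of \cite[Proposition 1.1]{ExtDefI}, and we repeat it in the form we use.

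\begin{lem}\label{lem: honest}
Let $X$ be externally definable in $M$. There are an $L$-formula $\theta(x,z)$ and a tuple $d\in\M$ such that:
\begin{enumerate}
\item $\theta_d\subseteq X'$;
\item if $D$ is $M$-definable and $D(M)\subseteq X$, then every global $M$-invariant type concentrating on $D$ concentrates on $\theta_d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be the compact space of global $M$-invariant types in the variable $x$. Let $S^+$ consist of the types in $S$ containing a formula which defines a subset of $X'$. Let $S^-$ consist of those containing a formula which defines a set disjoint from $X'$. These two sets are open in $S$ and disjoint.

\begin{claim*}
$S=S^+\cup S^-$.
\end{claim*}

Suppose that $p\in S$ lies in neither set. Then each formula of $p$ is realized both inside and outside $X'$. By saturation of $\M'$ we can choose $a_i\models p|_{Ma_{<i}}$, for $i<\omega$, with $a_i\in X'$ if and only if $i$ is even. This sequence is $L$-indiscernible.

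Write $X=\phi(M,b)$. For each $k$ the sentence
\[
\forall x_0\ldots x_{k-1}\,\exists y\,\bigwedge_{i<k}\bigl(\phi(x_i,y)\leftrightarrow x_i\in X\bigr)
\]
holds in $M^{\ext}$, and therefore in $\M'$. So $\phi$ alternates arbitrarily often on $(a_i)_{i<\omega}$. This contradicts $\NIP$ and proves the claim.

Hence $S^+$ is compact, and finitely many formulas defining subsets of $X'$ cover it. Let $\theta(x,d)$ be their disjunction. Then (1) holds. If $D$ is as in (2), then $D\subseteq X'$ because $M^{\ext}\prec\M'$. So every type in $S$ concentrating on $D$ belongs to $S^+$, and contains $\theta(x,d)$.
\end{proof}

\section{Products along a Morley sequence}\label{sec: products}

The next proposition is the main step. It takes place entirely in $T$.

\begin{prop}\label{prop: four steps}
For every symmetric formula $\theta(x,z)$ there is $n\geq 1$ with the following property. Let $D\subseteq G$ be $M$-definable with $1\in D$, and let $d\in\M$. Assume that every global $M$-invariant type concentrating on $D^n$ concentrates on $\theta_d$. Then $D\subseteq(\theta_d)^4$.
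\end{prop}

\begin{proof}
The formula $x\in(\theta_z)^2$ is $\NIP$. So we can fix $n\geq 1$ for which there are no $(e_i)_{i<n}$ and $(w_I)_{I\subseteq n}$ satisfying
\begin{equation}\label{eq: IP}
w_I\in(\theta_{e_i})^2\iff i\notin I\qquad\text{for all }i<n\text{ and }I\subseteq n.
\end{equation}
Let $D$ and $d$ be as in the statement, and suppose that $g\in D\setminus(\theta_d)^4$.

By Fact \ref{fac: heirs}, $\tp(g,d/M)$ has a global extension $q$ which is an $M$-invariant heir. For $i<n$ choose $(g_i,d_i)$ realizing the restriction of $q$ to $M(g_j,d_j)_{j<i}$. Since $(g_i,d_i)\equiv_M(g,d)$, we have
\begin{equation}\label{eq: bad}
g_i\in D\setminus(\theta_{d_i})^4.
\end{equation}
For $I\subseteq n$ let $w_I$ be the product of the $g_j$ with $j\in I$, taken in increasing order of $j$. The empty product is $1$.

Fix $i<n$ and $I\subseteq n$, and put
\[
u=w_{\{j\in I\,:\,j<i\}},\qquad v=w_{\{j\in I\,:\,j>i\}}.
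\]

\begin{claim*}
Both $u$ and $v$ belong to $\theta_{d_i}$.
\end{claim*}

We first check that $\tp(u/Md_i)$ and $\tp(v/Md_i)$ have global $M$-invariant extensions.

As $q$ is an heir, the type of $(g_j)_{j<i}$ over $Md_i$ is finitely satisfiable in $M$. Hence so is $\tp(u/Md_i)$, which therefore has a global $M$-invariant extension.

The tuple $(g_j,d_j)_{i<j<n}$ realizes the restriction to $Md_i$ of a tensor power of $q$. The element $v$ is the image of this tuple under an $M$-definable function. So $\tp(v/Md_i)$ also has a global $M$-invariant extension.

Since $1\in D$, both $u$ and $v$ lie in $D^n$, so the two extensions concentrate on $D^n$. By assumption they contain $\theta(x,d)$. They are $M$-invariant and $d_i\equiv_M d$, so they also contain $\theta(x,d_i)$. This is a formula over $Md_i$, and the claim follows.

\smallskip
If $i\notin I$, then $w_I=uv\in(\theta_{d_i})^2$. If $i\in I$, then $w_I=ug_iv$. In this case $w_I\notin(\theta_{d_i})^2$, since otherwise the symmetry of $\theta_{d_i}$ would give
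\[
g_i=u^{-1}w_Iv^{-1}\in(\theta_{d_i})^4,
\]
contrary to \eqref{eq: bad}. Thus \eqref{eq: IP} holds with $e_i=d_i$, which contradicts the choice of $n$.
\end{proof}

\begin{rem}
The tuples $d_i$ have the same $L$-type over $M$ as $d$, but not necessarily the same $L'$-type. So when $\theta_d$ is an honest definition of $X$, the sets $\theta_{d_i}$ need not be contained in $X'$. This does no harm, since the proof uses only that they contain the relevant invariant types.
\end{rem}

\section{Approximating a subgroup by definable sets}\label{sec: cofinal}

\subsection{Cofinal families}

We begin with a statement about arbitrary symmetric sets, which will be used again in Section \ref{sec: type-definable}.

\begin{prop}\label{prop: local}
Let $X\subseteq G(M)$ be symmetric and externally definable. There are $n\geq 1$, a symmetric formula $\chi(x,z)$ and a tuple $d\in\M$ such that:
\begin{enumerate}
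\item $\chi_d\subseteq(X')^4$;
\item $D\subseteq\chi_d$ for every $M$-definable $D\subseteq G$ with $1\in D$ and $D(M)^n\subseteq X$.
\end{enumerate}
Both properties are preserved if $d$ is replaced by a tuple with the same $L'$-type over $M$.
\end{prop}

\begin{proof}
Take $\theta$ and $d$ from Lemma \ref{lem: honest}. Replace each $\theta_e$ by
\[
(\theta_e\cap G)\cup(\theta_e\cap G)^{-1}\cup\{1\}.
\]
As $X'$ is a symmetric subset of $G$, both conclusions of the lemma still hold, and $\theta$ is now symmetric. Let $n$ be given by Proposition \ref{prop: four steps}, and define $\chi$ by $\chi_e=(\theta_e)^4$. Then $\chi$ is symmetric and (1) holds.

Let $D$ be as in (2). The set $D^n$ is $M$-definable, and $D^n(M)=D(M)^n\subseteq X$. By Lemma \ref{lem: honest}(2), every global $M$-invariant type concentrating on $D^n$ concentrates on $\theta_d$. So $D\subseteq\chi_d$ by Proposition \ref{prop: four steps}.

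Finally, each inclusion in (1) and (2) is expressed by an $L'(M)$-formula in $d$.
\end{proof}

\begin{thm}\label{thm: main}
Let $H\leq G(M)$ be externally definable. There is a symmetric formula $\chi(x,z)$ with the following properties.
\begin{enumerate}
\item There is $d\in\M$ such that $D\subseteq\chi_d\subseteq H'$ for every $M$-definable $D$ with $D(M)\subseteq H$.
\item For every such $D$ there is $m\in M$ with $D(M)\subseteq\chi(M,m)\subseteq H$.
\item The family $\{\chi(M,m): m\in M,\ \chi(M,m)\subseteq H\}$ is product-directed and has union $H$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition \ref{prop: local} to $X=H$. We have $(H')^4=H'$. If $D(M)\subseteq H$, then $(D(M)\cup\{1\})^n\subseteq H$. This gives (1).

For a fixed $D$, the condition $D\subseteq\chi_z\subseteq H'$ is an $L'(M)$-formula in $z$. It is satisfied in $\M'$ by (1), and hence in $M^{\ext}$. This is (2).

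For (3), apply (2) to the singletons of $H$, and to products of two members of the family.
\end{proof}

\subsection{Uniformity and chains}

The product-directed family can be chosen to depend, up to finitely many possibilities, only on the formula which defines $H$.

\begin{cor}
Assume that $G$ is $\emptyset$-definable, and let $\phi(x,y)$ be an $L$-formula. There is a finite set $\Delta$ of $L$-formulas with the following property. Let $N\models T$, and let $H\leq G(N)$ be the trace of an instance of $\phi$. Then for some $\chi\in\Delta$, the instances of $\chi$ over $N$ contained in $H$ form a product-directed family with union $H$.
\end{cor}

\begin{proof}
Add a predicate $P(x)$ to $L$. Let $T_\phi$ consist of $T$, a sentence saying that $P$ is a subgroup of $G$, and the sentences
\[
\forall x_0\ldots x_{k-1}\,\exists y\,\bigwedge_{i<k}\bigl(\phi(x_i,y)\leftrightarrow P(x_i)\bigr)\qquad(k<\omega).
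\]
The models of $T_\phi$ are exactly the pairs $(N,H)$ in the statement.

For each $L$-formula $\chi(x,z)$, the desired conclusion is expressed by a sentence $\sigma_\chi$. Every model of $T_\phi$ satisfies some $\sigma_\chi$. Indeed, take the formula of Theorem \ref{thm: main} and absorb its parameters into $z$. This enlarges the family, so it remains cofinal among the definable subsets of $H$, and is therefore product-directed. By compactness $T_\phi$ implies a finite disjunction of the $\sigma_\chi$.
\end{proof}

In the converse direction we have a standard observation, which does not need $\NIP$.

\begin{lem}\label{lem: limits}
The union of an upward directed family of traces of instances of one formula is externally definable. So is the intersection of a downward directed such family.
\end{lem}

\begin{proof}
Let $\chi(x,z)$ be the formula, and let $X$ be the union or the intersection. On any finite set, $X$ agrees with a member of the family. So
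\[
\{\chi(a,z):a\in X\}\cup\{\neg\chi(a,z):a\in M^{|x|}\setminus X\}
\]
is consistent, and any realization defines $X$ externally.
\end{proof}

\begin{cor}\label{cor: chains}
The following are equivalent.
\begin{enumerate}
\item For some model $N$ over which $G$ is defined, $G(N)$ has an externally definable subgroup which is not definable in $N$.
\item Some formula has symmetric instances $A_0,A_1,\ldots\subseteq G$ such that $A_k^2\subsetneq A_{k+1}$ for all $k$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) $\Rightarrow$ (2). Let $H$ be such a subgroup, and let $\chi$ be given by Theorem \ref{thm: main} over $N$. Start with any instance $A_0$ of $\chi$ over $N$ such that $A_0(N)\subseteq H$. Suppose that $A_k(N)\subseteq H$. As $H$ is not definable, there is $h\in H\setminus A_k^2$. Let $A_{k+1}$ be an instance of $\chi$ over $N$ which contains $A_k^2\cup\{h\}$ and satisfies $A_{k+1}(N)\subseteq H$.

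(2) $\Rightarrow$ (1). Let $N$ be an $\aleph_1$-saturated model containing all the parameters. The union $H=\bigcup_k A_k(N)$ is a subgroup, and is externally definable by Lemma \ref{lem: limits}. If it were definable, saturation would give $H=A_k(N)$ for some $k$. But the chain is strictly increasing.
\end{proof}

\section{Type-definable envelopes}\label{sec: envelopes}

\subsection{Externally definable subgroups}

We construct the envelopes of all externally definable subgroups at once. The construction needs cofinality, and not just a product-directed family, in order to respect every definable function.

\begin{thm}\label{thm: envelopes}
To each externally definable subgroup $H\leq G(M)$, as $G$ ranges over the $M$-definable groups, one can attach a subgroup $\widehat{H}\leq G$ so that the following hold.
\begin{enumerate}
\item $\widehat{H}$ is the intersection of a decreasing sequence of instances of one formula. In particular it is type-definable.
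\item $D\subseteq\widehat{H}\subseteq H'$ for every $M$-definable $D$ with $D(M)\subseteq H$. In particular $\widehat{H}\cap G(M)=H$.
\item Let $H_l\leq G_l(M)$, for $1\leq l\leq r$, be externally definable, and let the function $f:G_1\times\dots\times G_r\to G$ be $M$-definable. If $f(H_1\times\dots\times H_r)\subseteq H$, then $f(\widehat{H}_1\times\dots\times\widehat{H}_r)\subseteq\widehat{H}$.
\end{enumerate}
\end{thm}

\begin{proof}
For each $H$ fix $\chi^H$ and $d_H$ as in Theorem \ref{thm: main}(1). Let $\bar d$ be the tuple of all the $d_H$; its length is small. Choose successively realizations $\bar d_k=(d_{H,k})_H$ of $\tp_{L'}(\bar d/M)$, for $k<\omega$, so that $\tp_{L'}(\bar d_{k+1}/M\bar d_k)$ is finitely satisfiable in $M$. Put
\[
Z_{H,k}=\chi^H(\M,d_{H,k}),\qquad \widehat{H}=\bigcap_{k<\omega}Z_{H,k}.
\]
Since $d_{H,k}$ has the same $L'$-type over $M$ as $d_H$, we have
\begin{equation}\label{eq: sandwich}
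D\subseteq Z_{H,k}\subseteq H'\quad\text{for every $M$-definable $D$ with $D(M)\subseteq H$}.
\end{equation}
Applying this to singletons and using $H'\cap G(M)=H$, we obtain (2).

\begin{claim*}
If $f$ is as in (3), then $f(Z_{H_1,k+1}\times\dots\times Z_{H_r,k+1})\subseteq Z_{H,k}$ for all $k$.
\end{claim*}

Suppose not. The failure of this inclusion, together with the inclusions $Z_{H_l,k+1}\subseteq H_l'$, is expressed by an $L'$-formula over $M\bar d_k$ which holds of $\bar d_{k+1}$. By finite satisfiability there are $m_1,\ldots,m_r\in M$ such that $\chi^{H_l}(M,m_l)\subseteq H_l$ for each $l$, and such that the set
\[
D=f\bigl(\chi^{H_1}(\M,m_1)\times\dots\times\chi^{H_r}(\M,m_r)\bigr)
\]
is not contained in $Z_{H,k}$. But $D$ is $M$-definable, and $D(M)\subseteq f(H_1\times\dots\times H_r)\subseteq H$ because $M$ is a model. This contradicts \eqref{eq: sandwich} and proves the claim.

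The claim gives (3). Applied to the identity map, it shows that the sequence $(Z_{H,k})_k$ is decreasing, which is (1). Applied to $(x,y)\mapsto xy^{-1}$, it shows that $\widehat{H}$ is a subgroup.
\end{proof}

Together with Lemma \ref{lem: limits}, Theorems \ref{thm: main} and \ref{thm: envelopes} describe the externally definable subgroups completely.

\begin{cor}
For a subgroup $H\leq G(M)$ the following are equivalent.
\begin{enumerate}
\item $H$ is externally definable.
\item $H$ is the union of a directed family of instances of one formula over $M$.
\item $H$ is the trace of a subgroup of $G$ which is the intersection of a decreasing sequence of instances of one formula.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor: structures}
\begin{enumerate}
\item The groups $H$ and $\widehat{H}$ satisfy the same universal sentences in the language of groups.
\item If $H_2\trianglelefteq H_1\leq G(M)$ are externally definable, then $\widehat{H}_2\trianglelefteq\widehat{H}_1$, and $H_1/H_2$ embeds in the hyperdefinable group $\widehat{H}_1/\widehat{H}_2$.
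\item An externally definable subring or ideal of a definable ring is the trace of a type-definable subring or ideal. The same holds for subfields of a definable field.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), note that $H\leq\widehat{H}\leq H'$ and $H\prec H'$.

For (2), apply Theorem \ref{thm: envelopes}(3) to the identity map and to conjugation. The natural map is injective because $H_1\cap\widehat{H}_2=H_2$.

For (3), work in the additive group $G$ of the ring, and note that $\widehat{G(M)}=G$ by Theorem \ref{thm: envelopes}(2). Apply Theorem \ref{thm: envelopes}(3) to multiplication and, for a field, to inversion with $0^{-1}=0$.
\end{proof}

In the monster model of $T'$, the whole group is exhausted by subgroups coming from $T$.

\begin{cor}
Let $H\leq G(M)$ be externally definable. The subgroups of $H'$ which are type-definable in $T$ form a directed family with union $H'$.
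\end{cor}

\begin{proof}
For each $L$-formula $\delta(x,y)$, Theorem \ref{thm: main}(2) says that every instance of $\delta$ contained in $H$ lies in an instance of $\chi$ contained in $H$. This is an $L'(M)$-sentence, so it holds in $\M'$ as well.

Let $D\subseteq H'$ be definable in $\M$, and consider the conditions
\[
D\subseteq\chi_{z_k}\subseteq H',\qquad(\chi_{z_{k+1}})^2\subseteq\chi_{z_k}\qquad(k<\omega).
\]
Finitely many of them can be met by choosing the $z_k$ in order of decreasing $k$. By saturation all of them can be met, so $D$ lies in a type-definable subgroup of $H'$. It remains to note that, by compactness, any two type-definable subgroups of $H'$ lie in a common definable subset of $H'$.
\end{proof}

\subsection{Subgroups type-definable in the Shelah expansion}\label{sec: type-definable}

Proposition \ref{prop: local} involves only products of bounded length. We can therefore apply it to the sets approximating a type-definable group.

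\begin{thm}\label{thm: type-definable}
Let $P\leq G$ be type-definable over $M$ in $T'$. Then there is a subgroup $K\leq P$, type-definable in $T$, with $K\cap G(M)=P\cap G(M)$.
\end{thm}

\begin{proof}
Call $X\subseteq G(M)$ a \emph{neighbourhood} if it is symmetric and externally definable and $P\subseteq X'$. By Fact \ref{fac: Shelah}, $P$ is the intersection of the sets $X'$ as $X$ ranges over the neighbourhoods. By compactness, for each neighbourhood $X$ and each $r$ there is a neighbourhood $Y$ with $Y^r\subseteq X$.

It is enough to find, for each neighbourhood $X$, a type-definable subgroup $K_X$ with $P\cap G(M)\subseteq K_X\subseteq X'$. We can then take $K=\bigcap_X K_X$.

Choose neighbourhoods $X_0,X_1,\ldots$ recursively so that
\[
X_0^4\subseteq X,\qquad X_{k+1}^{8n_k}\subseteq X_k,
\]
where $n_k$, $\chi_k$ and $d_k$ are given by Proposition \ref{prop: local} for $X_k$. Replacing each $d_k$ in turn by a tuple with the same $L'$-type over $M$, we may assume that $\tp_{L'}(d_{k+1}/Md_k)$ is finitely satisfiable in $M$. Put $Z_k=\chi_k(\M,d_k)$. Each $Z_k$ contains $P\cap G(M)$, by Proposition \ref{prop: local}(2) applied to the sets $\{1,h\}$ with $h\in P\cap G(M)$.

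We check that $Z_{k+1}^2\subseteq Z_k$. Otherwise, finite satisfiability gives $m\in M$ such that $\chi_{k+1}(M,m)\subseteq X_{k+1}^4$ and such that $D=\chi_{k+1}(\M,m)^2$ is not contained in $Z_k$. But $1\in D$ and
\[
D(M)^{n_k}\subseteq X_{k+1}^{8n_k}\subseteq X_k,
\]
which contradicts Proposition \ref{prop: local}(2).

As the $Z_k$ are symmetric, $K_X=\bigcap_k Z_k$ is a subgroup. It is contained in $(X_0')^4\subseteq X'$.
\end{proof}

\section{Examples and problems}\label{sec: examples}

Our first example shows that the group structure is needed for Theorem \ref{thm: main}(2), even in a very simple $o$-minimal theory.

\begin{example}
Let $M$ be a divisible ordered abelian group with a proper nontrivial convex subgroup $V$. The set
\[
X=\{(x,y)\in M^2: y\in V\rightarrow x\in V\}
\]
is externally definable, and contains each of the lines $D_n=\{(ny,y):y\in M\}$. We show that no formula $\chi$ has, for every $n$, an instance between $D_n$ and $X$.

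By quantifier elimination, each instance of $\chi$ is a Boolean combination of inequalities $ax+by+c>0$, where $c\in M$ and $(a,b)$ lies in a fixed finite subset of $\mathbb{Z}^2$. Take $n$ larger than all the $|b|$, and let $Y$ be an instance containing $D_n$. Choose a positive $y\in V$ such that $y>|c|$ for each constant $c\in V$ occurring in $Y$. Choose $x>V$ such that $2|a|x<|c|$ for each $a$ and each constant $c\notin V$ occurring in $Y$.

Then $ax+by+c$ and $any+by+c$ always have the same sign. If $a=0$ they are equal. If $a\neq0$, both have the sign of $c$ when $c\notin V$, and the sign of $a$ when $c\in V$. Since $(ny,y)\in Y$, we get $(x,y)\in Y$. But $(x,y)\notin X$.
\end{example}

Next we show that an envelope satisfying Corollary \ref{cor: structures}(1) cannot in general be definable, even if we drop the requirement that its trace be $H$. This also shows that the result of \cite{deAldama} on solvable envelopes of the same derived length does not extend to arbitrary solvable subgroups.

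\begin{example}
Let $T$ be a completion of the theory of algebraically closed nontrivially valued fields. Write $F$ for the field, $v$ for the valuation and $\mathcal{O}$ for the valuation ring. Let $U=F^2\times(F/\mathcal{O})$, with the group law
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
Two elements of $U$ commute if and only if $xy'-x'y\in\mathcal{O}$. Let $t\in F^\times$ act on $U$ by $(x,y,z)\mapsto(tx,t^{-1}y,z)$, and let $G=U\rtimes F^\times$.

Let $M$ be a model whose value group has a proper nontrivial convex subgroup $V$. Put
\[
H=\{((x,y,z),t)\in G(M): v(x)>V,\ v(y)>V,\ v(t)\in V\}.
\]
This is an externally definable subgroup. It is metabelian, since $H\cap U$ is abelian. We claim that no subgroup $B\geq H$ of $G$ which is definable in $\M$ is metabelian.

Fix $t\in M$ with $0<v(t)\in V$, and let $\tau(x,y)=(tx,t^{-1}y)$. The projection $W$ of $B\cap U$ to $F^2$ is a definable subgroup with $\tau(W)=W$, and it has an element with both coordinates nonzero. So $\{v(x):(x,y)\in W,\ x\neq0\}$ is a nonempty definable subset of the value group, closed under subtracting $v(t)$. The value group is $o$-minimal, so this set is unbounded below. The same holds for the second coordinate.

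Pick $w_1\in W$ whose first coordinate has negative valuation, and $w_2\in W$ whose second coordinate has negative valuation. One of $w_1$, $w_2$, $w_1+w_2$ has both properties; call it $w$. Both coordinates of $(x,y)=\tau(w)-w$ again have negative valuation. The subgroup $[B,B]\leq U$ contains elements projecting to $(x,y)$ and to $\tau(x,y)$. They do not commute, because $xy(t^{-1}-t)\notin\mathcal{O}$.
\end{example}

The proof of Proposition \ref{prop: four steps} multiplies elements inside a group definable in $T$. We do not know how to proceed without one.

\begin{problem}
\begin{enumerate}
\item Let $H$ be an arbitrary group definable in $M^{\ext}$. Is $H$ isomorphic, definably in $M^{\ext}$, to the trace of a group type-definable in $T$? For $\fsg$ groups this follows from \cite{Chernikov}.
\item Is every externally definable equivalence relation on $M^k$ the trace of an equivalence relation type-definable in $T$?
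\end{enumerate}
\end{problem}

\begin{thebibliography}{CPS14}

\bibitem[BS76]{BaldwinSaxl}
John T. Baldwin and Jan Saxl.
\newblock Logical stability in group theory.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 21:267--276, 1976.

\bibitem[Che25]{Chernikov}
Artem Chernikov.
\newblock Externally definable fsg groups in {NIP} theories.
\newblock {\em Preprint, arXiv:2506.23265}, 2025.

\bibitem[CK12]{CheKap}
Artem Chernikov and Itay Kaplan.
\newblock Forking and dividing in {NTP}$_2$ theories.
\newblock {\em J. Symbolic Logic}, 77(1):1--20, 2012.

\bibitem[CPS14]{CPS}
Artem Chernikov, Anand Pillay, and Pierre Simon.
\newblock External definability and groups in {NIP} theories.
\newblock {\em J. London Math. Soc. (2)}, 90(1):213--240, 2014.

\bibitem[CS13]{ExtDefI}
Artem Chernikov and Pierre Simon.
\newblock Externally definable sets and dependent pairs.
\newblock {\em Israel J. Math.}, 194(1):409--425, 2013.

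\bibitem[dA13]{deAldama}
Ricardo de Aldama.
\newblock Definable nilpotent and soluble envelopes in groups without the independence property.
\newblock {\em Math. Log. Q.}, 59(3):201--205, 2013.

\bibitem[Gis11]{Gismatullin}
Jakub Gismatullin.
\newblock Model theoretic connected components of groups.
\newblock {\em Israel J. Math.}, 184:251--274, 2011.

\bibitem[Mil16]{Milliet}
C\'edric Milliet.
\newblock Variations sur un th\`eme de {A}ldama et {S}helah.
\newblock {\em J. Symbolic Logic}, 81(1):96--126, 2016.

\bibitem[She09]{Shelah}
Saharon Shelah.
\newblock Dependent first order theories, continued.
\newblock {\em Israel J. Math.}, 173:1--60, 2009.

\bibitem[Sim15]{Guide}
Pierre Simon.
\newblock {\em A Guide to {NIP} Theories}, volume 44 of {\em Lecture Notes in Logic}.
\newblock Cambridge University Press, 2015.

\bibitem[Sto23]{Stonestrom}
Atticus Stonestrom.
\newblock On $f$-generic types in {NIP} groups.
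\newblock {\em Preprint}, 2023.

\end{thebibliography}

\end{document}
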